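\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\W}{\mathcal W}
\newcommand{\Le}{\mathcal L_\eps}
\newcommand{\ee}{\mathbf e}
\newcommand{\RR}{\mathbf R}
\newcommand{\hh}{\mathbf h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf\Large Uniform bounds and optimal convergence rate in every dimension for the fast reaction limit of a plant-growth model with autotoxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

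\begin{document}
\maketitle

\begin{abstract}
We study a reaction--diffusion system in which roots switch between a healthy and an exposed state on a time scale $\eps$, at rates determined by a toxin. For planar domains, Morgan, Soresina, Tang and Tran proved convergence to a cross-diffusion system with an $L^2$-error of order $\sqrt\eps$. We show in every dimension that the solutions are bounded in $L^\infty$ uniformly in $\eps$, and also uniformly in time when the mass is bounded. For regular initial data, the total biomass and the toxin converge at the optimal rate $\eps$ in the supremum norm, up to the boundary and to $t=0$. The data need not lie on the critical manifold. For root data that are only bounded, every rate $\eps^\theta$ with $\theta<1$ holds at positive times. The proofs rest on a monotonicity formula for heat averages and on a maximal regularity estimate that is uniform in $\eps$. They also apply to the triangular Shigesada--Kawasaki--Teramoto system without self-diffusion, for which they give global bounded classical solutions in all dimensions.
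\end{abstract}

\section{Introduction}

When individuals alternate quickly between two states of different mobility, their total density is expected to obey a cross-diffusion equation. Iida--Mimura--Ninomiya \cite{IMN} derived the triangular Shigesada--Kawasaki--Teramoto (SKT) system in this way, assuming that the approximating solutions are bounded uniformly in the switching time $\eps$. Convergence without this hypothesis, and without a rate, was proved by Conforto--Desvillettes \cite{CD} and Desvillettes--Trescases \cite{DT}.

\medskip

Three recent papers give rates. Morgan--Soresina--Tang--Tran \cite{MSTT} treat the autotoxicity model of Giannino--Iuorio--Soresina \cite{GIS} in dimension $N=2$. They obtain uniform $L^p$-bounds for $p<\infty$ and the rate $\sqrt\eps$ in $L^2$, and they note that their method does not directly give a uniform $L^\infty$-bound. Brocchieri--Corrias \cite{BC} obtain the rate $\eps+\sqrt\eps\,\eps_{\rm in}$ for a competition model, where $\eps_{\rm in}$ is the distance of the data from the critical manifold. They assume a uniform $L^\infty$-bound and small cross-diffusion. The strongest unconditional result we know is due to Bouton \cite{Bou}. For the approximation of the triangular SKT system with $C^{2,\alpha}$ data and $N\le4$, he proves the rate $\eps+\sqrt\eps\,\eps_{\rm in}$ in $L^2$. For smooth data and $N\le3$, he obtains the same rate in interior Sobolev norms. His proof builds on Bouton--Desvillettes--Dietert \cite{BDD}, who constructed global strong solutions of the limiting system for $N\le 4$; see also \cite{Ber}.

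\medskip

For data off the critical manifold, all these estimates are of order $\sqrt\eps$. We prove the uniform $L^\infty$-bound, remove the restriction on $N$, and show that the true order for such data is $\eps$.

\subsection{Problem formulation}

Fix $N\ge1$, $\alpha\in(0,1)$ and a bounded domain $\Omega\subset\R^N$ of class $C^{2,\alpha}$. For $d_1,d_2,d_S>0$ and $0<\eps\le1$, the unknown $Z^\eps=(R_1^\eps,R_2^\eps,S^\eps)$ solves
\begin{equation}\label{Sys}
\left\{\begin{aligned}
\pa_tR_1^\eps&=d_1\Delta R_1^\eps+h_1(Z^\eps)-\eps^{-1}\big(f(S^\eps)R_1^\eps-g(S^\eps)R_2^\eps\big),\\
\pa_tR_2^\eps&=d_2\Delta R_2^\eps+h_2(Z^\eps)+\eps^{-1}\big(f(S^\eps)R_1^\eps-g(S^\eps)R_2^\eps\big),\\
\pa_tS^\eps&=d_S\Delta S^\eps+h_3(Z^\eps),
\end{aligned}\right.
\end{equation}
with homogeneous Neumann conditions and $Z^\eps(0)=(R_{10},R_{20},S_0)$. We put $R^\eps=R_1^\eps+R_2^\eps$ and $R_0=R_{10}+R_{20}$. In the model of \cite{GIS,MSTT}, the components are the healthy roots, the exposed roots and the toxicity, and
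\begin{equation}\label{Plant}
h_i(z)=\gamma_iz_i(\widehat R-z_1-z_2)-\eta_iz_i\quad(i=1,2),\qquad h_3(z)=\mu(\eta_1z_1+\eta_2z_2)-\rho z_3,
\end{equation}
with non-negative parameters.

\subsection{Fast reaction limit}

Let $k=f+g$, $\pi_1=g/k$, $\pi_2=f/k$ and $A=d_1\pi_1+d_2\pi_2$. On the critical manifold $f(S)R_1=g(S)R_2$, a total biomass $R$ splits into the parts $\xi_i=\pi_i(S)R$. With $\xi=(\xi_1,\xi_2)$ and $Z=(\xi_1,\xi_2,S)$, the limiting system is
\begin{equation}\label{Lim}
\left\{\begin{aligned}
\pa_tR&=\Delta\big(A(S)R\big)+h_1(Z)+h_2(Z),\\
\pa_tS&=d_S\Delta S+h_3(Z),
\end{aligned}\right.
\end{equation}
with homogeneous Neumann conditions and $(R,S)(0)=(R_0,S_0)$. The relaxation of the data towards the manifold is described by the initial layer
\begin{equation}\label{Layer}
\ell^\eps(x,t)=\ell_0(x)\,e^{-k(S_0(x))t/\eps},\qquad \ell_0=\frac{f(S_0)R_{10}-g(S_0)R_{20}}{k(S_0)}.
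\end{equation}
Note that $R_{10}=\xi_1(0)+\ell_0$ and $R_{20}=\xi_2(0)-\ell_0$.

\subsection{Main results and key ideas}

We write $\R_+=[0,\infty)$, $\Omega_T=\Omega\times(0,T)$ and $\Omega_{\tau,T}=\Omega\times(\tau,T)$. The following is assumed throughout.

\begin{assumption}\label{Ass}
\begin{enumerate}
\item[(a)] $f,g\in C^2(\R_+)$ are non-negative, and $f+g>0$ on $\R_+$.
\item[(b)] Each $h_j:\R_+^3\to\R$ is locally Lipschitz, is non-negative where $z_j=0$, and satisfies $h_j(z)\le K(1+z_1+z_2+z_3)$ for some $K>0$. For every $M$ there is $K_M$ such that $h_3(z)\ge-K_M(1+z_1+z_2)$ whenever $z_3\le M$.
\item[(c)] $R_{10},R_{20}\in L^\infty(\Omega)$ and $S_0\in W^{2,\infty}(\Omega)$ are non-negative, and $\pa_\nu S_0=0$.
\end{enumerate}
\end{assumption}

The reactions \eqref{Plant} satisfy (b). Unlike \cite{MSTT}, we need neither monotonicity of $f,g$ nor strict positivity of $S_0$. The condition $\pa_\nu S_0=0$ is not listed there, but it is necessary for the $W^{2,1}_q(\Omega_T)$-bounds on $S$, $q>3$, stated in that paper.

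\medskip

\textbf{The first main result} says that the mass controls the supremum norm. Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup. The fast terms cancel in the sum of the equations, and a monotonicity formula for this sum gives
\[
\|P_\tau R^\eps(t)\|_{L^\infty(\Omega)}\le C\tau^{-1+\beta},\qquad 0<\tau\le1,
\]
for some $\beta>0$. The singularity is integrable whatever $N$ is, so $S^\eps$ is bounded and equicontinuous. We then regard the first two equations as a linear system with continuous switching rates. Its adjoint has maximal $L^p$-regularity uniformly in $\eps$, and this yields the bounds on the roots.

\begin{theorem}[Uniform bounds]\label{Theo.Bounds}
System \eqref{Sys} has a unique global non-negative solution that is bounded on finite time intervals, and it is classical for $t>0$. Let $0<T\le\infty$, and suppose that $\|R^\eps(t)+S^\eps(t)\|_{L^1(\Omega)}\le m_*$ for $t<T$. Then
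\begin{equation}\label{Linf}
\|R_1^\eps\|_{L^\infty(\Omega_T)}+\|R_2^\eps\|_{L^\infty(\Omega_T)}+\|S^\eps\|_{L^\infty(\Omega_T)}\le C,
\end{equation}
where $C$ depends on $m_*$ but not on $\eps$ or $T$. The number $m_*$ can be chosen independently of $\eps$ if $T<\infty$. This is also possible for $T=\infty$ in the model \eqref{Plant} with $\gamma_1,\gamma_2,\rho>0$. For $T<\infty$ and $1<q<\infty$,
\begin{equation}\label{Reg}
\|S^\eps\|_{W^{2,1}_q(\Omega_T)}+\sum_{i=1}^2\|tR_i^\eps\|_{W^{2,1}_q(\Omega_T)}+\frac1\eps\big\|t\big(f(S^\eps)R_1^\eps-g(S^\eps)R_2^\eps\big)\big\|_{L^q(\Omega_T)}\le C_{T,q}.
\end{equation}
\end{theorem}

\textbf{The second main result} concerns the limit for bounded data. The two components of the adjoint solution differ by $O(\eps)$. A source that only moves biomass from one state to the other therefore has an effect of order $\eps$. The limit $Z$ solves \eqref{Sys} up to a source of exactly this kind.

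\begin{theorem}[Fast reaction limit]\label{Theo.Limit}
System \eqref{Lim} has a unique global solution in the sense of Definition \ref{Def.Sol}. It is classical for $t>0$ if $f,g\in C^{2,\alpha}_{\rm loc}(\R_+)$. For $1<p<\infty$, $0<\theta<1$ and $0<\tau<T<\infty$,
\begin{align}
\sum_{i=1}^2\|R_i^\eps-\xi_i\|_{L^p(\Omega_T)}+\|S^\eps-S\|_{W^{2,1}_p(\Omega_T)}&\le C_{T,p}\,\eps^{1/p},\label{RateRough}\\
\sum_{i=1}^2\|R_i^\eps-\xi_i\|_{L^\infty(\Omega_{\tau,T})}+\|S^\eps-S\|_{W^{2,1}_p(\Omega_{\tau,T})}&\le C_{\tau,T,p,\theta}\,\eps^{\theta}.\label{RatePos}
\end{align}
\end{theorem}

The rate in \cite[Theorem 1.3]{MSTT} is the case $N=p=2$ of \eqref{RateRough}. We also obtain an extension of the existence theorem of \cite{BDD} to all dimensions.

\begin{corollary}[Triangular SKT system]\label{Cor.SKT}
Let $d,d',d_S,c_{11},c_{22}>0$ and $r_1,r_2,c_{12},c_{21}\ge0$. Let $0\le R_0\in L^\infty(\Omega)$, and let $S_0$ be as in Assumption \ref{Ass}. For every $N\ge1$, the Neumann problem for
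\begin{align*}
\pa_tR&=\Delta\big((d+d'S)R\big)+R(r_1-c_{11}R-c_{12}S),\\
\pa_tS&=d_S\Delta S+S(r_2-c_{21}R-c_{22}S)
\end{align*}
has a unique global solution in the sense of Definition \ref{Def.Sol}. It is classical for $t>0$ and bounded on $\Omega\times(0,\infty)$.
\end{corollary}

\textbf{The third main result} is the optimal rate. The layer has size $\sqrt\eps$ in $L^2(\Omega_T)$. However, it cancels in $R^\eps$, and it acts on the slow variables only through time integrals, which have size $\eps$. Let $X_p$ be the space of initial values of those functions in $W^{2,1}_p(\Omega_1)$ that satisfy the Neumann condition. For $1<p<3$ it equals $W^{2-2/p,p}(\Omega)$; in particular $X_2=H^1(\Omega)$.

\begin{theorem}[Optimal convergence rate]\label{Theo.Rate}
Let $T<\infty$.
\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $R_{10},R_{20}\in X_p$, then
\[
\|R_1^\eps-\xi_1-\ell^\eps\|_{L^p(\Omega_T)}+\|R_2^\eps-\xi_2+\ell^\eps\|_{L^p(\Omega_T)}+\|S^\eps-S\|_{L^\infty(0,T;L^p(\Omega))}\le C\eps.
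\]
\item[(ii)] Let $f,g\in C^{2,\alpha}_{\rm loc}(\R_+)$, and let $R_{10},R_{20},S_0\in C^{2,\alpha}(\overline\Omega)$ satisfy the Neumann condition. Then the estimate in (i) holds with $p=\infty$. In particular,
\begin{equation}\label{RateSup}
\|R^\eps-R\|_{L^\infty(\Omega_T)}+\|S^\eps-S\|_{L^\infty(\Omega_T)}\le C\eps.
\end{equation}
\item[(iii)] If $f,g\in C^{2,\alpha}_{\rm loc}(\R_+)$ and $R_{10},R_{20}\in X_{p_0}$ for some $p_0>1$, then \eqref{RatePos} holds with $\theta=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The powers of $\eps$ in \eqref{RateRough} and \eqref{RateSup} are sharp; see Proposition \ref{Prop.Sharp}.
\item The system and the data of \cite{Bou} satisfy the hypotheses of (ii). The higher interior norms of \cite{Bou} and the density-dependent switching rates of \cite{BC} are not treated here.
\item We do not know whether \eqref{RatePos} holds with $\theta=1$ for all bounded data.
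\item The experiments in \cite[Section 5]{MSTT} use an $S_0$ with $\pa_\nu S_0\ne0$, so our theorems do not apply to them.
\end{enumerate}
\end{remark}

Several ideas have earlier sources. Duality is a standard tool for systems with control of mass \cite{Pie,CDF}. The variables $fR_1$, $gR_2$ underlie the energies in \cite{DT,MSTT}. Our bound on heat averages is closely related to the H\"older estimates for potentials of the total density in \cite{CGV,FMT,BDD}, although its proof is different. The maximal regularity estimate uses a random evolution in the sense of Griego--Hersh \cite{GH}. Averaging over Poisson processes to obtain parabolic estimates with uniform constants is an idea of Krylov--Priola \cite{KP}. The corrector \eqref{Layer} is the classical one from singular perturbation theory.

\medskip

\noindent\textbf{Organisation of the paper.} Section \ref{sec2} contains the linear theory, and Section \ref{sec3} the proof of Theorem \ref{Theo.Bounds}. The limiting system is solved in Section \ref{sec4}. The rates and their optimality are proved in Section \ref{sec5}.

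\medskip

\noindent\textbf{Notations.} Constants $C$ never depend on $\eps$. The norms of $L^p(\Omega)$ and $L^p(\Omega_t)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,t}$. All parabolic equations carry the homogeneous Neumann condition, and $\W_p$ is the subspace of $W^{2,1}_p(\Omega_T)$ in which it holds. Solutions with data in $L^p(\Omega)$ are mild solutions. We set
\[
\RR^\eps=(R_1^\eps,R_2^\eps),\quad \hh=(h_1,h_2),\quad \ee=(1,-1),\quad D=\operatorname{diag}(d_1,d_2).
\]
The smallest and the largest of $d_1,d_2,d_S$ are $d_-$ and $d_+$. A pair $(r,p)$ is \emph{admissible} if $1\le r\le p\le\infty$ and $\frac1r-\frac1p<\frac2{N+2}$.

\section{Maximal regularity with fast switching}\label{sec2}

\subsection{Preliminaries}

We use the following known facts. See \cite{GS,CK} for (i), \cite[Chapter 3]{Lun} for (ii), \cite[Chapter IV]{LSU} and \cite{DHP} for (iii), and \cite[Lemma II.3.3]{LSU} for (iv).

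\begin{lemma}[Heat regularisation]\label{Lem.Heat}
Let $T<\infty$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] There is $C_1\ge1$ such that, for all $t>0$, the kernel of $P_t$ satisfies
\[
C_1^{-1}e^{-C_1|x-y|^2/t}\le(t\wedge1)^{N/2}P_t(x,y)\le C_1e^{-|x-y|^2/(C_1t)}.
\]
\item[(ii)] For $\phi\in L^\infty(\Omega)$ and $t>0$, we have $P_t\phi\in C^2(\overline\Omega)$ and $\|\na P_t\phi\|_\infty+\|\Delta P_t\phi\|_\infty\le C(t\wedge1)^{-1}\|\phi\|_\infty$. The operators $P_t$, $t\le T$, are uniformly bounded on $C^\alpha(\overline\Omega)$.
\item[(iii)] If $d\in C(\overline{\Omega_T})$ is positive and $F\in L^p(\Omega_T)$, then $\pa_ty-d\Delta y=F$, $y(0)=0$, has a unique solution in $\W_p$, and $\|y\|_{W^{2,1}_p(\Omega_T)}\le C\|F\|_{p,T}$.
\item[(iv)] If $(p,r)$ is admissible and $\delta>0$, then $\|\na y\|_{p,T}+\|y\|_{r,T}\le\delta\|y\|_{W^{2,1}_p(\Omega_T)}+C_\delta\|y\|_{p,T}$. If $q>(N+2)/(1-\alpha)$, the $W^{2,1}_q$-norm controls the $C^{\alpha,\alpha/2}$-norms of $y$ and $\na y$, and
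\begin{equation}\label{Interp}
\|y\|_{\infty,T}\le C\|y\|_{q,T}^{1-\vartheta}\|y\|_{W^{2,1}_q(\Omega_T)}^{\vartheta},\qquad\vartheta=\frac{N+2}{2q}.
\end{equation}
\end{enumerate}
\end{lemma}

For functions vanishing at the initial time, the constants in (iii) and (iv) remain valid on shorter intervals, by extension by zero. We say that $q$ is \emph{large} if $(N+2)/\min(\alpha,1-\alpha)<q<\infty$. From (i) we get
\begin{align}
P_t\phi&\le C_1^2\Lambda^{N/2}P_{\Lambda t}\phi&&\text{for }\phi\ge0,\ \Lambda\ge C_1^2,\label{Harnack}\\
\|P_t\phi-\phi\|_\infty&\le Ct^{\alpha/2}\|\phi\|_{C^\alpha(\overline\Omega)}&&\text{for }t\le1.\label{Approx}
\end{align}
It also follows from (i) that, for constant $d$ and admissible $(r,p)$, the solution in (iii) satisfies $\|y\|_{p,T}\le C\|F\|_{r,T}$.

By (iii), $\|P_t\phi\|_{W^{2,1}_p(\Omega_T)}$ is an equivalent norm on $X_p$. By the definition of $X_p$, we have $\|\chi\phi\|_{X_p}\le C\|\chi\|_{W^{2,\infty}(\Omega)}\|\phi\|_{X_p}$ if $\pa_\nu\chi=0$. We also need the weak norm $[\phi]_p:=\|P_t\phi\|_{L^p(\Omega_T)}$. It satisfies
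\begin{equation}\label{Weak}
[\phi]_p\le T^{1/p}\|\phi\|_p,\qquad [\Delta\phi]_p\le C\|\phi\|_{X_p},
\end{equation}
the second inequality for $\phi\in W^{2,p}(\Omega)$ with $\pa_\nu\phi=0$.

\begin{lemma}[Gr\"onwall inequality]\label{Lem.Gron}
Let $1<p<\infty$ and $Y\ge0$.
\begin{enumerate}
\item[(i)] If $0\le y\in L^p(0,T)$ and $\|y\|_{L^p(0,t)}\le Y+C\int_0^ty$ for all $t\le T$, then $\|y\|_{L^p(0,T)}\le C'Y$.
\item[(ii)] If $v\in\W_p$, $v(0)=0$ and $\|v\|_{W^{2,1}_p(\Omega_t)}\le Y+C\|v\|_{p,t}$ for all $t\le T$, then $\|v\|_{W^{2,1}_p(\Omega_T)}\le C'Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int_0^ty\le T^{1/p'}\|y\|_{L^p(0,(t-\delta)_+)}+\delta^{1/p'}\|y\|_{L^p(0,t)}$. Choose $\delta$ with $C\delta^{1/p'}\le1/2$, absorb the last term, and advance in steps of length $\delta$. For (ii), apply (i) to $y=\|\pa_tv\|_p$ and use $\|v\|_{p,t}\le T^{1/p}\int_0^ty$.
\end{proof}

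\subsection{The adjoint system}

In the rest of this section, $T<\infty$ and $a,b$ are given functions. We use two conditions.
\begin{enumerate}
\item[(C1)] $a,b\in C(\overline{\Omega_T})$ are non-negative, and $a+b\ge\kappa>0$.
\item[(C2)] $a,b\in\W_q$ for every $q<\infty$.
\end{enumerate}
Under (C1), constants depend only on $\Omega,d_1,d_2,\kappa$, the exponents, an upper bound for $T$, and the modulus of continuity of $a,b$. Under (C2), they may also depend on bounds for $a,b$ in $W^{2,1}_q(\Omega_T)$ and $L^\infty(0,T;W^{1,\infty}(\Omega))$. In particular, they are uniform over subintervals of $(0,T)$. For fixed $\eps$, the systems below are bounded perturbations of heat equations, so they are uniquely solvable.

\begin{proposition}[Uniform maximal regularity]\label{Prop.MR}
Assume (C1). Let $1<p<\infty$, and let $v\in\W_p^2$ solve
\[
\pa_tv_1-d_1\Delta v_1+\frac a\eps(v_1-v_2)=F_1,\qquad \pa_tv_2-d_2\Delta v_2+\frac b\eps(v_2-v_1)=F_2,
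\]
with $v(0)=0$. Then
\[
\mathcal E_T(v):=\|v\|_{W^{2,1}_p(\Omega_T)}+\eps^{-1}\|v_1-v_2\|_{p,T}\le C\|F\|_{p,T}.
\]
\end{proposition}

\begin{proof}
\textbf{A representation for constant $a,b$.} Take independent Poisson processes $\mathcal N_1,\mathcal N_2$ with intensities $b/\eps$ and $a/\eps$. Define a right-continuous random pair $V=(V_1,V_2)$ with $V(0)=0$ as follows. Between jumps, $\pa_tV_i=d_i\Delta V_i+F_i$. When $\mathcal N_i$ jumps at time $t$, both components are set equal to $V_i(t-)$. Then $\|V_i(t)\|_p\le\int_0^T(\|F_1\|_p+\|F_2\|_p)$ on every path.

Let $\varphi$ be a Neumann eigenfunction with $-\Delta\varphi=\lambda\varphi$, and let a hat denote the integral against $\varphi$. Then
\[
\widehat V_1(t)=\int_0^t\big(-d_1\lambda\widehat V_1+\widehat F_1\big)\,ds+\int_{(0,t]}(\widehat V_2-\widehat V_1)(s-)\,d\mathcal N_2(s),
\]
and symmetrically for $\widehat V_2$. The last integrand is bounded and predictable, so in the expectation $d\mathcal N_2$ can be replaced by $(a/\eps)\,ds$. Thus $\mathbb E\widehat V$ and $\widehat v$ solve the same linear system of ordinary differential equations. Since $\varphi$ is arbitrary, $v=\mathbb EV$.

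\medskip

\noindent\textbf{An estimate along each path.} The jump times divide $(0,T)$ into finitely many intervals $I_j$. For $t\in I_j$, let $\iota(t)$ be the index of the process that jumps at the right endpoint of $I_j$. On the last interval put $\iota=1$. The function $Y(t)=V_{\iota(t)}(t)$ follows the component that survives the next jump, so it has no jumps itself. Hence $Y\in\W_p$ and
\[
\pa_tY=d_{\iota(t)}\Delta Y+F_{\iota(t)},\qquad Y(0)=0.
\]
In the time variable $\int_0^td_{\iota(s)}\,ds$, this is the heat equation on an interval of length at most $T\max(d_1,d_2)$. Lemma \ref{Lem.Heat}(iii) therefore gives $\|\Delta Y\|_{p,T}\le C\|F\|_{p,T}$, with $C$ independent of the path.

The difference $V_i-Y$ vanishes at the left endpoint of each $I_j$, and on $I_j$ it solves
\[
(\pa_t-d_i\Delta)(V_i-Y)=(d_i-d_\iota)\Delta Y+F_i-F_\iota.
\]
We apply Lemma \ref{Lem.Heat}(iii) on each $I_j$ and add the $p$-th powers. This gives $\|\Delta V\|_{p,T}\le C\|F\|_{p,T}$, however many jumps there are. Taking the expectation, we get $\|\Delta v\|_{p,T}\le C\|F\|_{p,T}$.

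Now $y=v_1-v_2$ satisfies
\[
\pa_ty+\frac{a+b}\eps\,y=d_1\Delta v_1-d_2\Delta v_2+F_1-F_2,\qquad y(0)=0.
\]
Young's convolution inequality in time gives $\frac{a+b}\eps\|y\|_{p,T}\le C\|F\|_{p,T}$. The equations then bound $\pa_tv$, and hence $v$. By elliptic regularity,
\begin{equation}\label{Frozen}
\mathcal E_t(v)\le C_0\|F\|_{p,t}\qquad\text{for }t\le T,
\end{equation}
with the same $C_0$ for all constants $a,b\ge0$ with $a+b\ge\kappa$.

\medskip

\noindent\textbf{Variable coefficients.} We need cut-offs that respect the boundary condition. Let $\phi$ be continuous, equal to $1$ on a ball and to $0$ outside the doubled ball. Choose $s>0$ with $\|P_s\phi-\phi\|_\infty<1/3$. Compose $P_s\phi$ with a smooth non-decreasing function that equals $0$ below $1/3$ and $1$ above $2/3$. The result is a $C^2(\overline\Omega)$ cut-off for the same balls, and its normal derivative vanishes.

Multiplying by cut-offs in time, we find finitely many $\chi_j$ such that the relative interiors of the sets $\{\chi_j=1\}$ cover $\overline{\Omega_T}$, and
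\[
|a-a_j|+|b-b_j|\le\frac1{2C_0}\quad\text{on }\operatorname{supp}\chi_j.
\]
Here $(a_j,b_j)$ is the value of $(a,b)$ at a point of that support. The pair $\chi_jv$ solves the system with the constant rates $a_j,b_j$ and a modified source, so \eqref{Frozen} gives
\[
\mathcal E_t(\chi_jv)\le C\big(\|F\|_{p,t}+\|v\|_{p,t}+\|\na v\|_{p,t}\big)+\frac1{2\eps}\|\chi_j(v_1-v_2)\|_{p,t}.
\]
We absorb the last term, sum over $j$, and absorb $\na v$ by Lemma \ref{Lem.Heat}(iv). This leaves $\mathcal E_t(v)\le C\|F\|_{p,T}+C\|v\|_{p,t}$, and Lemma \ref{Lem.Gron}(ii) finishes the proof.
\end{proof}

\subsection{Estimates for the direct system}

For $u=(u_1,u_2)$, define
\[
\Le u=\pa_tu-D\Delta u+\eps^{-1}(au_1-bu_2)\,\ee.
\]
This operator is cooperative, so the comparison principle holds componentwise. For a scalar function $\phi$,
\begin{equation}\label{Scalar}
\Le(\phi\ee)=\Big(\pa_t\phi+\frac{a+b}\eps\phi\Big)\ee-\Delta\phi\,D\ee.
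\end{equation}
We estimate the solution of
\begin{equation}\label{Direct}
\Le u=F+F'+\eps^{-1}G\,\ee,\qquad u(0)=u_0.
\end{equation}

\begin{lemma}[Duality estimate]\label{Lem.Dual}
Assume (C1). Let $1<p<\infty$, let $(r,p)$ be admissible, and let the data in \eqref{Direct} belong to $L^p$. Then, for $t\le T$,
\[
\|u\|_{p,t}\le C\Big([u_0]_p+\int_0^t[F(s)]_p\,ds+\|F'\|_{r,t}+\|G\|_{p,t}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Theta=(\Theta_1,\Theta_2)$ satisfy $\|\Theta\|_{p',t}\le1$, and solve
\[
-\pa_s\psi_1-d_1\Delta\psi_1+\frac a\eps(\psi_1-\psi_2)=\Theta_1,\qquad -\pa_s\psi_2-d_2\Delta\psi_2+\frac b\eps(\psi_2-\psi_1)=\Theta_2
\]
with $\psi(t)=0$. After reversing time, Proposition \ref{Prop.MR} gives $\|\psi\|_{W^{2,1}_{p'}(\Omega_t)}+\eps^{-1}\|\psi_1-\psi_2\|_{p',t}\le C$. Integration by parts shows that
\[
\iint_{\Omega_t}u\cdot\Theta=\int_\Omega u_0\cdot\psi(0)+\iint_{\Omega_t}(F+F')\cdot\psi+\iint_{\Omega_t}G\,\frac{\psi_1-\psi_2}\eps.
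\]
The pair $(p',r')$ is admissible, so $\|\psi\|_{r',t}\le C$. H\"older's inequality now handles $F'$ and $G$. For $u_0$ and $F$, observe that for $\phi\in L^p(\Omega)^2$ and $0\le s<t$,
\[
\Big|\int_\Omega\phi\cdot\psi(s)\Big|=\Big|\int_s^t\!\!\int_\Omega P_{\tau-s}\phi\cdot(\pa_\tau\psi+\Delta\psi)\,dx\,d\tau\Big|\le C[\phi]_p.\qedhere
\]
\end{proof}

\begin{lemma}[Strong estimate]\label{Lem.Strong}
Assume (C1) and (C2). If $1<p<\infty$, $u\in\W_p^2$ and $u(0)=0$, then
\[
\|u\|_{W^{2,1}_p(\Omega_T)}+\eps^{-1}\|au_1-bu_2\|_{p,T}\le C\|\Le u\|_{p,T}.
\]
\end{lemma}

\begin{proof}
Put $F=\Le u$. The pair $v=(au_1,bu_2)$ solves the system of Proposition \ref{Prop.MR} with the sources
\[
aF_1+(\pa_ta-d_1\Delta a)u_1-2d_1\na a\cdot\na u_1,\qquad bF_2+(\pa_tb-d_2\Delta b)u_2-2d_2\na b\cdot\na u_2.
\]
Take $r>p$ with $(p,r)$ admissible. By that proposition, (C2) and H\"older's inequality,
\[
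\eps^{-1}\|au_1-bu_2\|_{p,t}\le C\big(\|F\|_{p,t}+\|u\|_{r,t}+\|\na u\|_{p,t}\big).
\]
We can now treat the fast term as a source in two heat equations. By Lemma \ref{Lem.Heat}(iii), the same bound holds for $\|u\|_{W^{2,1}_p(\Omega_t)}$. Lemmas \ref{Lem.Heat}(iv) and \ref{Lem.Gron}(ii) remove the lower order terms.
\end{proof}

In the next estimate $G$ needs no regularity in time, which will matter inside the initial layer.

\begin{lemma}[$L^\infty$-estimate]\label{Lem.Sup}
Assume (C1) and (C2), and let $q$ be large. The solution of \eqref{Direct} satisfies
\[
\|u\|_{\infty,T}\le C\Big(\|u_0\|_\infty+\int_0^T\|F(s)\|_\infty\,ds+\|F'\|_{q,T}+\|G\|_{L^\infty(0,T;C^\alpha(\overline\Omega))}\Big).
\]
\end{lemma}

\begin{proof}
By linearity we treat the data one at a time. The estimate for $F'$ follows from Lemma \ref{Lem.Strong} and \eqref{Interp}.

\medskip

\noindent\textbf{The source $G$.} Assume that its norm is $1$. Put $G^0=P_1G$ and $G^j=P_{2^{-j}}(G-P_{2^{-j}}G)$ for $j\ge1$, where the semigroup acts at each fixed time. By \eqref{Approx} and Lemma \ref{Lem.Heat}(ii), $\sum_jG^j=G$ uniformly, and
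\[
\|G^j\|_{\infty,T}\le C2^{-j\alpha/2},\qquad\|\na G^j\|_{\infty,T}+\|\Delta G^j\|_{\infty,T}\le C2^{j(1-\alpha/2)}.
\]
Let $\Le u^j=\eps^{-1}G^j\ee$ and $u^j(0)=0$. By Lemma \ref{Lem.Dual}, $\|u^j\|_{q,T}\le C2^{-j\alpha/2}$ and $u=\sum_ju^j$ in $L^q(\Omega_T)$.

Write $c=a+b$. Let $\mathcal KH$ be the solution $\phi$ of the ordinary differential equation $\eps\pa_t\phi+c\phi=H$ with $\phi(0)=0$. Since
\[
|\mathcal KH(x,t)|\le\frac1\eps\int_0^te^{-\kappa(t-s)/\eps}|H(x,s)|\,ds,
\]
the operator $\mathcal K$ has norm at most $1/\kappa$ on $L^q(\Omega_T)$ and on $L^\infty(\Omega_T)$. For $\phi^j=\mathcal KG^j$, differentiation gives
\[
\na\phi^j=\mathcal K(\na G^j-\phi^j\na c),\qquad\Delta\phi^j=\mathcal K(\Delta G^j-2\na c\cdot\na\phi^j-\phi^j\Delta c).
\]
Both $c$ and $G^j$ satisfy the Neumann condition. Hence $\phi^j\in\W_q$, and
\[
\|\phi^j\|_{\infty,T}\le C2^{-j\alpha/2},\qquad\|\Delta\phi^j\|_{q,T}\le C2^{j(1-\alpha/2)}.
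\]
By \eqref{Scalar}, $w^j=u^j-\phi^j\ee$ solves $\Le w^j=\Delta\phi^jD\ee$. Lemma \ref{Lem.Strong} gives $\|w^j\|_{W^{2,1}_q(\Omega_T)}\le C2^{j(1-\alpha/2)}$, while $\|w^j\|_{q,T}\le C2^{-j\alpha/2}$. By \eqref{Interp}, $\|u^j\|_{\infty,T}\le C2^{-j(\alpha/2-\vartheta)}$. This is summable because $\vartheta<\alpha/2$.

\medskip

\noindent\textbf{The data $u_0$ and $F$.} For $s\in[0,T)$, let $\Le\Phi=0$ on $\Omega_{s,T}$ with $\Phi(s)=(1,1)$. Then $\Le(\Phi-(1,1))=\eps^{-1}(b-a)\ee$. By the previous step, $\Phi$ is bounded uniformly in $s$ and $\eps$. By comparison, the evolution operators of $\Le$ are uniformly bounded on $L^\infty(\Omega)^2$. Duhamel's formula gives the remaining two terms.
\end{proof}

\section{Uniform-in-$\eps$ bounds}\label{sec3}

\subsection{A monotonicity formula for heat averages}

\begin{lemma}\label{Lem.Morrey}
There are $\beta\in(0,1)$ and $C$, depending only on $\Omega$ and $d_\pm$, with the following property. Let $0\le U\in C([0,t];L^1(\Omega))$. Suppose that $U$ and $M$ belong to $W^{2,1}_2(\Omega_{s,t})$ for every $s\in(0,t)$, and that
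\[
\pa_tU\le\Delta M,\qquad\pa_\nu M=0,\qquad d_-U\le M\le d_+U.
\]
Then, for every $\tau>0$,
\[
\|P_\tau U(t)\|_\infty\le C(1+t/\tau)^{1-\beta}\,\|P_{d_-t}U(0)\|_\infty.
\]
\end{lemma}

\begin{proof}
Put $B=2d_+$. For $s\in[\tau,\tau+t]$, write $U_s=U(t+\tau-s)$ and $M_s=M(t+\tau-s)$. At a fixed point $x\in\Omega$, define $W=W_1+W_2$ by
\[
W_1(s)=\int_{d_-s}^{Bs}P_rU_s\,dr,\qquad W_2(s)=\int_{Bs}^\infty\Big(\frac{Bs}r\Big)^2P_rU_s\,dr.
\]
The maps $P_r:L^1(\Omega)\to C(\overline\Omega)$ are uniformly bounded for $r\ge d_-\tau$. Hence $W$ is continuous on $[\tau,\tau+t]$ and locally absolutely continuous on $[\tau,\tau+t)$.

We have $P_r\pa_sU_s\ge-P_r\Delta M_s=-\pa_rP_rM_s$. We differentiate $W$ and integrate by parts in $r$. The boundary terms at $r=Bs$ cancel, and we obtain
\begin{align*}
W'(s)&\ge P_{d_-s}(M_s-d_-U_s)+\frac2sW_2(s)-\int_{Bs}^\infty\frac2r\Big(\frac{Bs}r\Big)^2P_rM_s\,dr\\
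&\ge\Big(\frac2s-\frac{2d_+}{Bs}\Big)W_2(s)=\frac{W_2(s)}s.
\end{align*}
Let $\Lambda=\max(C_1^2,B/d_-)$. By \eqref{Harnack},
\[
W_1(s)\le C\int_{d_-s}^{Bs}P_{\Lambda r}U_s\,dr\le C\int_{Bs}^{\Lambda Bs}P_rU_s\,dr\le CW_2(s).
\]
Thus $W_2\ge\beta W$ for some $\beta\in(0,1)$, and $s^{-\beta}W(s)$ is non-decreasing.

It remains to compare the two endpoints. Put $c_0=d_-/C_1^2$. By \eqref{Harnack}, $P_{c_0\tau}U(t)\le CP_rU(t)$ for $r\in[d_-\tau,B\tau]$. Also $\|P_rU(0)\|_\infty\le\|P_{d_-t}U(0)\|_\infty$ for $r\ge d_-t$. Therefore
\[
\tau P_{c_0\tau}U(t)\le CW(\tau)\le C\Big(\frac\tau{\tau+t}\Big)^\beta W(\tau+t)\le C\tau^\beta(\tau+t)^{1-\beta}\|P_{d_-t}U(0)\|_\infty.
\]
Replacing $\tau$ by $\tau/c_0$ gives the claim.
\end{proof}

\subsection{Equicontinuity of the toxicity}

The reactions in \eqref{Sys} are locally Lipschitz and quasi-positive. By \cite{Rot,Pie}, there is a unique non-negative solution on a maximal interval $[0,T_{\max})$. It is classical for $t>0$, and its supremum norm is unbounded if $T_{\max}<\infty$. Fix $T<T_{\max}$ and a bound $m_*$ for the mass on $(0,T)$, and put $U=1+R^\eps+S^\eps$. Until \eqref{Linf} is proved, constants may depend on $m_*$ but not on $T$.

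\begin{lemma}\label{Lem.Tox}
The function $S^\eps$ has a bound and a modulus of continuity on $\overline{\Omega_T}$ that are independent of $\eps$ and $T$.
\end{lemma}

\begin{proof}
Adding the three equations, we see that the functions
\[
e^{-3Kt}U\qquad\text{and}\qquad e^{-3Kt}\big(d_-+d_1R_1^\eps+d_2R_2^\eps+d_SS^\eps\big)
\]
satisfy the hypotheses of Lemma \ref{Lem.Morrey}. Given $t\le T$, we apply that lemma on $(t_1,t)$, where $t_1=(t-1)_+$. The quantity $\|P_{d_-(t-t_1)}U(t_1)\|_\infty$ is at most $\|U(0)\|_\infty$ if $t\le1$. If $t>1$, it is at most $C(1+m_*)$ by Lemma \ref{Lem.Heat}(i). Hence
\begin{equation}\label{Morrey}
\|P_\tau U(t)\|_\infty\le C(\tau\wedge1)^{-1+\beta}\qquad\text{for }\tau>0,\ t\le T.
\end{equation}
Since $h_3\le KU$, the same distinction of cases gives
\[
S^\eps(t)\le P_{d_S(t-t_1)}S^\eps(t_1)+K\int_{t_1}^tP_{d_S(t-s)}U(s)\,ds\le C.
\]
By Assumption \ref{Ass}(b), $H=h_3(Z^\eps)+S^\eps$ now satisfies $|H|\le CU$. We have
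\[
S^\eps(t)=e^{-t}P_{d_St}S_0+\int_0^te^{-(t-s)}P_{d_S(t-s)}H(s)\,ds.
\]
The first term is Lipschitz in $(x,t)$, because $\Delta P_tS_0=P_t\Delta S_0$ is bounded. For $0<\delta<1$, split the integral at $(t-\delta)_+$. By \eqref{Morrey}, the later part is at most $C\delta^\beta$. Writing $P_r=P_{r/2}P_{r/2}$, we get from \eqref{Morrey} and Lemma \ref{Lem.Heat}(ii) that
\[
\|P_rH(s)\|_\infty+\|\na P_rH(s)\|_\infty+\|\Delta P_rH(s)\|_\infty\le C\delta^{-2}\qquad\text{for }r\ge d_S\delta.
\]
So the earlier part is Lipschitz in $(x,t)$ with constant $C\delta^{-2}$. Altogether,
\[
|S^\eps(x,t)-S^\eps(y,s)|\le C\delta^\beta+C\delta^{-2}\big(|x-y|+|t-s|\big)\qquad\text{for all }\delta\in(0,1).\qedhere
\]
\end{proof}

\subsection{Bootstrap via duality}

From now on, $\Le$ is formed with $a=f(S^\eps)$ and $b=g(S^\eps)$, so that $\Le\RR^\eps=\hh(Z^\eps)$. By Lemma \ref{Lem.Tox} and Assumption \ref{Ass}(a), condition (C1) holds uniformly.

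\begin{proof}[Proof of Theorem \ref{Theo.Bounds}]
For $t\le T$, put $t_0=(t-2)_+$ and $t_1=(t-1)_+$. Let $\chi\equiv1$ if $t_0=0$, and $\chi(s)=s-t_0$ otherwise. Then $1\le\chi\le2$ on $(t_1,t)$. Let $\bar u$ solve
\[
\Le\bar u=(2K+1)\,U\,(1,1)\quad\text{on }\Omega_{t_0,t},\qquad\bar u(t_0)=\chi(t_0)\RR^\eps(t_0).
\]
The initial value is either $(R_{10},R_{20})$ or $0$. By comparison, $0\le\chi\RR^\eps\le\bar u$.

Set $Y_p=\sup_{t\le T}\|U\|_{L^p(\Omega_{t_1,t})}$. The mass bound gives $Y_1\le C$. Lemma \ref{Lem.Dual} applied to $\bar u$, together with Lemma \ref{Lem.Tox}, gives $Y_p\le C(1+Y_r)$ for every admissible pair $(r,p)$ with $1<p<\infty$. After finitely many steps, $Y_q\le C_q$ for any given $q<\infty$.

The function $\chi(S^\eps-S_0)$ vanishes at $t_0$ and solves a heat equation whose source is bounded by $CU$. By Lemma \ref{Lem.Heat}(iii) and (iv), $S^\eps$ is bounded in $W^{2,1}_q(\Omega_{t_1,t})$ and $\na S^\eps$ in $L^\infty(\Omega_{t_1,t})$, uniformly in $t$. Thus (C2) holds uniformly on $(t_0,t)$. Lemma \ref{Lem.Sup} gives $\bar u\le C(1+Y_q)$ for large $q$. This proves \eqref{Linf} for $T<T_{\max}$.

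Since $\frac d{dt}\int_\Omega U\le3K\int_\Omega U$, the mass is bounded on bounded intervals, independently of $\eps$. Hence $T_{\max}=\infty$, and the case $T=\infty$ of \eqref{Linf} follows because $C$ does not depend on $T$. For the reactions \eqref{Plant},
\begin{gather*}
\frac d{dt}\int_\Omega R^\eps\le\widehat R\max_i\gamma_i\int_\Omega R^\eps-\frac{\min_i\gamma_i}{|\Omega|}\Big(\int_\Omega R^\eps\Big)^2,\\
\frac d{dt}\int_\Omega S^\eps\le\mu\max_i\eta_i\int_\Omega R^\eps-\rho\int_\Omega S^\eps.
\end{gather*}
So the mass is bounded for all times if $\gamma_1,\gamma_2,\rho>0$.

Finally, the bound on $S^\eps$ in \eqref{Reg} was obtained above. The other two bounds follow from Lemma \ref{Lem.Strong}, because $\Le(t\RR^\eps)=\RR^\eps+t\hh(Z^\eps)$ is bounded.
\end{proof}

All these constants depend on $R_{10},R_{20}$ only through a bound for their supremum norms. From here on, $T<\infty$ is fixed and constants may depend on it.

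\section{On the limiting system}\label{sec4}

\begin{definition}\label{Def.Sol}
A non-negative pair $(R,S)$ is a global solution of \eqref{Lim} if the following holds for every $T<\infty$. We have $R\in L^\infty(\Omega_T)$ and $S\in\W_q$ for all $q<\infty$. The equation for $S$ holds almost everywhere, with $S(0)=S_0$. For all $\psi\in\W_2$ with $\psi(T)=0$,
\begin{equation}\label{VeryWeak}
\iint_{\Omega_T}R\big(\pa_t\psi+A(S)\Delta\psi\big)+\iint_{\Omega_T}(h_1+h_2)(Z)\,\psi+\int_\Omega R_0\,\psi(0)=0.
\end{equation}
\end{definition}

\begin{proposition}[Well-posedness and regularity]\label{Prop.Lim}
System \eqref{Lim} has a unique global solution. As $\eps\to0$, we have $\RR^\eps\to\xi$ in $L^q(\Omega_T)$ and $S^\eps\to S$ uniformly, and $t\xi_i\in\W_q$, for all $q<\infty$. Moreover:
\begin{enumerate}
\item[(i)] If $R_0\in X_p$, then $\xi\in\W_p^2$ and $\|\xi\|_{W^{2,1}_p(\Omega_T)}\le C(1+\|R_0\|_{X_p})$. The constant depends on $R_0$ only through a bound for $\|R_0\|_\infty$.
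\item[(ii)] If $f,g\in C^{2,\alpha}_{\rm loc}(\R_+)$, then $R,S\in C^{2+\alpha,1+\alpha/2}(\overline{\Omega_{\tau,T}})$ for $\tau>0$. For data as in Theorem \ref{Theo.Rate}(ii), this holds with $\tau=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Existence.} By \eqref{Linf} and \eqref{Reg}, along a subsequence $S^\eps$ converges uniformly, and $\RR^\eps$ converges boundedly and locally uniformly on $\overline\Omega\times(0,T]$, for every $T$. By \eqref{Reg}, the limit lies on the critical manifold and has the stated regularity. Testing the sum of the first two equations with $\psi$ and passing to the limit gives \eqref{VeryWeak}. The equation for $S$ passes to the limit weakly in $L^q$.

\medskip

\noindent\textbf{Uniqueness.} Let $(\widetilde R,\widetilde S)$ be a second solution, and put $y=R-\widetilde R$ and $\sigma=S-\widetilde S$. Duhamel's formula and Gr\"onwall's inequality give $\|\sigma(t)\|_2\le C\int_0^t\|y\|_2$. By Lemma \ref{Lem.Heat}(iii), we can solve $-\pa_s\psi-A(S)\Delta\psi=y$ on $\Omega_t$ with $\psi(t)=0$, and
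\[
\|\Delta\psi\|_{2,t}+\sup_{s\le t}\|\psi(s)\|_2\le C\|y\|_{2,t}.
\]
Subtracting the two identities \eqref{VeryWeak} on $\Omega_t$, we find
\[
\|y\|_{2,t}^2\le C\iint_{\Omega_t}\Big(|\sigma||\Delta\psi|+(|y|+|\sigma|)|\psi|\Big)\le C\|y\|_{2,t}\int_0^t\|y\|_2.
\]
By Lemma \ref{Lem.Gron}(i), $y=\sigma=0$. In particular, the whole family converges.

\medskip

\noindent\textbf{Proof of (i).} By uniqueness, $\xi$ is also the limit of the solutions of \eqref{Sys} with root data $\pi_i(S_0)R_0$. For these solutions put $y_i=\pi_i(S^\eps)P_tR_0$. The functions $P_tR_0$ and $\na S^\eps$ are bounded, so \eqref{Reg} gives $\|y\|_{W^{2,1}_p(\Omega_T)}\le C(1+\|R_0\|_{X_p})$. Since $ay_1=by_2$,
\[
\Le(\RR^\eps-y)=\hh(Z^\eps)-(\pa_t-D\Delta)y,\qquad(\RR^\eps-y)(0)=0.
\]
Apply Lemma \ref{Lem.Strong} and let $\eps\to0$.

\medskip

\noindent\textbf{Proof of (ii).} We use the Schauder theorem \cite[Theorem IV.5.3]{LSU}: if the coefficient and the source belong to $C^{\alpha,\alpha/2}$, and the datum belongs to $C^{2,\alpha}$ and satisfies the Neumann condition, then the solution belongs to $C^{2+\alpha,1+\alpha/2}$. For regular data, (i) and Lemma \ref{Lem.Heat}(iv) show that $Z,\na Z\in C^{\alpha,\alpha/2}(\overline{\Omega_T})$. The theorem applies first to $S$, and then to
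\[
\pa_tR-A(S)\Delta R=2\na A(S)\cdot\na R+R\,\Delta A(S)+(h_1+h_2)(Z).
\]
For general data, $t\xi_i\in\W_q$ gives the same H\"older regularity at positive times. We then argue in the same way after multiplying by cut-offs in time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.SKT}]
Let $S_*=\max(\|S_0\|_\infty,r_2/c_{22})$. Choose a smooth $f:\R_+\to[0,1]$ with $f(s)=s/(S_*+1)$ on $[0,S_*]$. Set $g=1-f$, $d_1=d$, $d_2=d+d'(S_*+1)$, and
\[
h_i=z_i\big(r_1-c_{11}(z_1+z_2)-c_{12}z_3\big)\ \ (i=1,2),\qquad h_3=z_3\big(r_2-c_{21}(z_1+z_2)-c_{22}z_3\big).
\]
Then Assumption \ref{Ass} holds, and $A(s)=d+d's$ on $[0,S_*]$. By the maximum principle, $S\le S_*$ for every solution of \eqref{Lim} and for every solution of the SKT system. So the two systems have the same solutions, and Proposition \ref{Prop.Lim} applies. Likewise $S^\eps\le S_*$, and $c_{11}>0$ bounds $\int_\Omega R^\eps$ for all times. Thus \eqref{Linf} holds with $T=\infty$, and it passes to the limit.
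\end{proof}

\section{Convergence rate}\label{sec5}

\subsection{Error equations and stability}

Put $J=\pa_t\xi_1-d_1\Delta\xi_1-h_1(Z)$. Since $d_1\xi_1+d_2\xi_2=A(S)R$, the first equation in \eqref{Lim} says that
\[
\pa_t\xi-D\Delta\xi=\hh(Z)+J\ee.
\]
Using $f(S)\xi_1=g(S)\xi_2$, we find that $w=\RR^\eps-\xi$ and $\sigma=S^\eps-S$ satisfy
\begin{equation}\label{Err}
\Le w=\hh(Z^\eps)-\hh(Z)+\eps^{-1}G\ee,\qquad\pa_t\sigma-d_S\Delta\sigma=h_3(Z^\eps)-h_3(Z),
\end{equation}
where
\begin{equation}\label{G}
G=-\eps J-\big(f(S^\eps)-f(S)\big)\xi_1+\big(g(S^\eps)-g(S)\big)\xi_2.
\end{equation}

\begin{lemma}[Stability]\label{Lem.Stab}
Let $1<p<\infty$. Suppose that $u$ and $\zeta$ solve, with data in $L^p$,
\[
\Le u=F+E+\eps^{-1}H\ee,\qquad\pa_t\zeta-d_S\Delta\zeta=F_3,\qquad\zeta(0)=0.
\]
Assume $|F|+|F_3|\le C(|u|+|\zeta|+F_0)$ and $|H|\le C(|\zeta|+H_0)$. Then
\[
\|u\|_{p,T}+\sup_{t\le T}\|\zeta(t)\|_p\le CY,\qquad Y:=[u(0)]_p+\int_0^T\big([E]_p+\|F_0\|_p\big)\,dt+\|H_0\|_{p,T}.
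\]
\end{lemma}

\begin{proof}
Duhamel's formula and Gr\"onwall's inequality give $\sup_{s\le t}\|\zeta(s)\|_p\le CY+C\int_0^t\|u\|_p$. Lemma \ref{Lem.Dual} and \eqref{Weak} then give $\|u\|_{p,t}\le CY+C\int_0^t\|u\|_p$. Apply Lemma \ref{Lem.Gron}(i).
\end{proof}

Let a tilde denote the solutions with other bounded root data and the same $S_0$. Then $\RR^\eps-\widetilde\RR^\eps$ and $S^\eps-\widetilde S^\eps$ satisfy the hypotheses of Lemma \ref{Lem.Stab} with $E=0$, $F_0=H_0=0$ and
\[
H=-\big(f(S^\eps)-f(\widetilde S^\eps)\big)\widetilde R_1^\eps+\big(g(S^\eps)-g(\widetilde S^\eps)\big)\widetilde R_2^\eps.
\]
Consequently,
\begin{equation}\label{Lip}
\|\RR^\eps-\widetilde\RR^\eps\|_{p,T}+\sup_{t\le T}\|S^\eps(t)-\widetilde S^\eps(t)\|_p\le C\sum_{i=1}^2[R_{i0}-\widetilde R_{i0}]_p.
\end{equation}
By Proposition \ref{Prop.Lim}, the same bound holds for $\xi-\widetilde\xi$ and $S-\widetilde S$.

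\subsection{Rates in Lebesgue norms}

\begin{proof}[Proof of Theorem \ref{Theo.Rate}(i)]
Put $u=w-\ell^\eps\ee$ and $L=1+\|R_{10}\|_{X_p}+\|R_{20}\|_{X_p}$. We prove
\begin{equation}\label{Tame}
\|u\|_{p,T}+\sup_{t\le T}\|\sigma(t)\|_p\le CL\eps,
\end{equation}
where $C$ depends on the root data only through a bound for their supremum norms.

Assume first that $R_{10},R_{20}\in C^2(\overline\Omega)$ satisfy the Neumann condition. Then $u\in\W_p^2$ and $u(0)=0$. By \eqref{Scalar} and \eqref{Err},
\begin{equation}\label{ErrU}
\begin{gathered}
\Le u=\hh(Z^\eps)-\hh(Z)+E+\eps^{-1}G\ee,\\
E=\Delta\ell^\eps D\ee-\eps^{-1}\big(k(S^\eps)-k(S_0)\big)\ell^\eps\ee.
\end{gathered}
\end{equation}
The function $S^\eps-S_0$ solves a heat equation with a bounded source and zero datum, so $|S^\eps-S_0|\le Ct$. Since $k(S_0)\ge\kappa$, we also have
\[
\|e^{-k(S_0)t/\eps}\|_{W^{2,\infty}(\Omega)}\le C(1+t/\eps)^2e^{-\kappa t/\eps}.
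\]
By \eqref{Weak} and the product estimate in $X_p$, it follows that $[E(t)]_p\le CLe^{-\kappa t/(2\eps)}$. Next,
\[
|h_j(Z^\eps)-h_j(Z)|\le C\big(|u|+|\sigma|+e^{-\kappa t/\eps}\big),\qquad|G|\le C|\sigma|+\eps|J|,
\]
and $\|J\|_{p,T}\le CL$ by Proposition \ref{Prop.Lim}(i). Lemma \ref{Lem.Stab} gives \eqref{Tame}.

For general data in $X_p$, apply this to $P_sR_{i0}$. As $s\to0$, these functions are bounded in $X_p\cap L^\infty(\Omega)$ and converge to $R_{i0}$ in $L^p(\Omega)$. By \eqref{Lip}, the estimate passes to the limit.
\end{proof}

At positive times, the $L^1$-error controls the errors in stronger norms.

\begin{lemma}[Smoothing of the error]\label{Lem.Smooth}
For $1<q<\infty$ and $0<\tau<T$,
\[
\|w\|_{L^q(\Omega_{\tau,T})}+\|\sigma\|_{W^{2,1}_q(\Omega_{\tau,T})}\le C_{\tau,q}\big(\eps+\|w\|_{1,T}+\|\sigma\|_{1,T}\big).
\]
\end{lemma}

\begin{proof}
For integers $n\ge0$, let $y_{n,p}=\|t^nw\|_{p,T}+\|t^n\sigma\|_{p,T}$. The functions $t^{n+1}w$ and $t^{n+1}\sigma$ vanish at $t=0$. By \eqref{Err},
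\[
\big|\Le(t^{n+1}w)-\eps^{-1}t^{n+1}G\ee\big|+\big|(\pa_t-d_S\Delta)(t^{n+1}\sigma)\big|\le Ct^n(|w|+|\sigma|).
\]
Let $(r,p)$ be admissible with $1<p<\infty$. The heat equation gives $\|t^{n+1}\sigma\|_{p,T}\le Cy_{n,r}$. Since $tJ\in L^p(\Omega_T)$ by Proposition \ref{Prop.Lim}, we get $\|t^{n+1}G\|_{p,T}\le C(\eps+y_{n,r})$. Lemma \ref{Lem.Dual} then yields $y_{n+1,p}\le C(\eps+y_{n,r})$.

After finitely many steps, $y_{n,q}\le C(\eps+y_{0,1})$ for some $n$. It remains to apply Lemma \ref{Lem.Heat}(iii) to $t^{n+1}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo.Limit}]
In view of Proposition \ref{Prop.Lim}, only the rates remain. Take $\widetilde R_{i0}=P_\eps R_{i0}$. By Lemma \ref{Lem.Heat}(ii), for $t\le T$,
\[
\|\Delta P_t\widetilde R_{i0}\|_\infty\le\frac C{t+\eps},\qquad\|P_t(R_{i0}-\widetilde R_{i0})\|_\infty\le C\min\Big(1,\frac\eps t\Big).
\]
Integration in time gives $\|\widetilde R_{i0}\|_{X_p}\le C\eps^{-1+1/p}$ and $[R_{i0}-\widetilde R_{i0}]_p\le C\eps^{1/p}$. The layer belonging to $\widetilde R_{i0}$ has norm at most $C\eps^{1/p}$ in $L^p(\Omega_T)$. We combine \eqref{Tame} for these data with \eqref{Lip} and its limit version, and obtain
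\[
\|w\|_{p,T}+\|\sigma\|_{p,T}\le C\eps^{1/p}.
\]
Lemma \ref{Lem.Heat}(iii), applied to $\sigma$, completes the proof of \eqref{RateRough}.

Fix $\theta<\theta'<1$. Using \eqref{RateRough} with exponent $1/\theta'$ in Lemma \ref{Lem.Smooth}, we get
\[
\|w\|_{L^q(\Omega_{\tau,T})}+\|\sigma\|_{W^{2,1}_q(\Omega_{\tau,T})}\le C\eps^{\theta'}\qquad\text{for every }q<\infty.
\]
By \eqref{Reg}, $w$ is bounded in $W^{2,1}_q(\Omega_{\tau,T})$. Now \eqref{RatePos} follows from \eqref{Interp}, with $q$ so large that $\theta'(1-\vartheta)\ge\theta$.
\end{proof}

\subsection{The rate in the supremum norm}

Let $q$ be large. We have $f(S^\eps)-f(S)=\sigma\int_0^1f'(S+s\sigma)\,ds$, and the integral is uniformly Lipschitz in $x$. The same holds for $g$. Hence \eqref{G} gives
\begin{equation}\label{GHolder}
\|G(t)\|_{C^\alpha(\overline\Omega)}\le C\big(\eps+\|\sigma(t)\|_{C^\alpha(\overline\Omega)}\big)
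\end{equation}
on every closed time interval on which $Z$ is of class $C^{2+\alpha,1+\alpha/2}$.

\begin{proof}[Proof of Theorem \ref{Theo.Rate}(ii)]
By part (i), $\|u\|_{q,T}+\|\sigma\|_{q,T}\le C\eps$. Extend $h_j$ to $\R^3$ by taking the positive parts of its arguments, and write
\[
h_j(Z^\eps)-h_j(Z)=H_j+H_j',\qquad H_j:=h_j(\xi+\ell^\eps\ee,S)-h_j(\xi,S).
\]
Then $|H_j'|\le C(|u|+|\sigma|)$, so $\|H_j'\|_{q,T}\le C\eps$. Moreover $|H_j|\le Ce^{-\kappa t/\eps}$. The function $H_j$ is uniformly Lipschitz in $x$, because $\xi$, $S$ and $\ell^\eps$ are. By interpolation,
\[
\int_0^T\|H_j(t)\|_{C^\alpha(\overline\Omega)}\,dt\le C\int_0^Te^{-(1-\alpha)\kappa t/\eps}\,dt\le C\eps.
\]
In the equation for $\sigma$, we treat $H_3$ by Duhamel's formula in $C^\alpha(\overline\Omega)$, and $H_3'$ by Lemma \ref{Lem.Heat}(iii) and (iv). This gives $\sup_{t\le T}\|\sigma(t)\|_{C^\alpha(\overline\Omega)}\le C\eps$. By Proposition \ref{Prop.Lim}(ii) and \eqref{GHolder}, the same bound holds for $G$.

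Since $\ell_0\in W^{2,\infty}(\Omega)$, the term $E$ in \eqref{ErrU} satisfies $|E|\le Ce^{-\kappa t/(2\eps)}$. We apply Lemma \ref{Lem.Sup} to \eqref{ErrU} with $F=E+(H_1,H_2)$ and $F'=(H_1',H_2')$, and obtain $\|u\|_{\infty,T}\le C\eps$. As $u_1+u_2=R^\eps-R$, \eqref{RateSup} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo.Rate}(iii)]
Part (i) and $\|\ell^\eps\|_{1,T}\le C\eps$ give $\|w\|_{1,T}+\|\sigma\|_{1,T}\le C\eps$. By Lemma \ref{Lem.Smooth},
\[
\|w\|_{L^q(\Omega_{\tau/2,T})}+\|\sigma\|_{W^{2,1}_q(\Omega_{\tau/2,T})}\le C\eps.
\]
By Proposition \ref{Prop.Lim}(ii) and \eqref{GHolder}, $\|G(t)\|_{C^\alpha(\overline\Omega)}\le C\eps$ on $[\tau/2,T]$. Let $\chi$ be a smooth function of time that equals $0$ on $[0,\tau/2]$ and $1$ on $[\tau,T]$. Then
\[
\Le(\chi w)=\chi'w+\chi\big(\hh(Z^\eps)-\hh(Z)\big)+\eps^{-1}\chi G\ee,
\]
and Lemma \ref{Lem.Sup} gives $\|\chi w\|_{\infty,T}\le C\eps$.
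\end{proof}

\subsection{Optimality}

The rates are attained in the plant model when all roots are initially healthy.

\begin{proposition}\label{Prop.Sharp}
Consider \eqref{Plant} with $\gamma_1\ge\gamma_2$, $\eta_1<\eta_2$ and $\mu>0$, under the hypotheses of Theorem \ref{Theo.Rate}(ii). Suppose that $R_{20}=0$, $R_{10}\le\widehat R$ and $f(S_0)R_{10}\not\equiv0$. For each $1<p<\infty$ there is $c>0$ such that, for small $\eps$ and $i=1,2$,
\begin{align*}
\|R_i^\eps-\xi_i\|_{L^p(\Omega_T)}&\ge c\,\eps^{1/p},&\|S^\eps-S\|_{W^{2,1}_p(\Omega_T)}&\ge c\,\eps^{1/p},\\
\|R^\eps-R\|_{L^1(\Omega_T)}&\ge c\,\eps,&\|S^\eps-S\|_{L^1(\Omega_T)}&\ge c\,\eps.
\end{align*}
\end{proposition}

\begin{proof}
Here $\ell_0\ge0$ and $\ell_0\not\equiv0$, so $\|\ell^\eps\|_{p,T}\ge c\eps^{1/p}$. By Theorem \ref{Theo.Rate}(ii), uniformly on $\Omega_T$,
\[
w=\ell^\eps\ee+O(\eps),\qquad\pa_t\sigma-d_S\Delta\sigma=-\mu(\eta_2-\eta_1)\ell^\eps+O(\eps).
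\]
This proves the first two bounds.

Put $\omega=(\gamma_1-\gamma_2)(\widehat R-R)+\eta_2-\eta_1$. This function is continuous, and it is positive at $t=0$. Integrating the equations over $\Omega$ and using Theorem \ref{Theo.Rate}(ii) again, we get
\[
\frac d{dt}\int_\Omega(R^\eps-R)=\int_\Omega\omega\,\ell^\eps+O(\eps).
\]
For each fixed $t\in(0,T]$ it follows that
\[
\liminf_{\eps\to0}\frac1\eps\|R^\eps(t)-R(t)\|_1\ge\int_\Omega\frac{\omega(\cdot,0)\,\ell_0}{k(S_0)}-Ct.
\]
The right-hand side is positive for small $t$, so Fatou's lemma gives the third bound. The fourth follows in the same way from the equation for $-\sigma$, with $\mu(\eta_2-\eta_1)$ in place of $\omega$.
\end{proof}

\end{document}
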